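# Boundary effects in quantum field theory beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonperturbatively the $\phi^4$ theory in a box whose particles are created by the ladder operators of an oscillator on a circle. The normal-ordered Hamiltonian is shown to be unbounded below at every positive coupling, unless the wave functions on the circle carry a quarter twist. In that case we find the exact critical coupling as a function of the size of the box. A vacuum-subtracted interaction is stable for every twist and every positive coupling. In one space dimension we remove the ultraviolet cutoff from both stable theories. For the vacuum-subtracted theory we also obtain the leading boundary correction to every energy level, at arbitrary coupling strength.

## 1 Introduction

In second quantization a field is a collection of oscillators, and the $n$-th level of each oscillator is read as a state of $n$ particles. A finite order of perturbation theory involves only the first few levels, whereas the existence of an interacting vacuum depends on all of them. The distinction matters for an oscillator on a circle, whose low levels are nearly harmonic and whose high levels are those of a rotor.

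In [1] this oscillator was described by Mathieu's equation and related to the generalized Heisenberg algebras of [2]. Scalar fields based on such algebras were introduced in [3], and their perturbation theory and renormalization were treated to second order in [4, 5]. In [6] Bezerra and Rego-Monteiro used the oscillator on a circle to define a theory with interaction $\lambda:\!\phi^4\!:$ in a box of side $Z$. Its deformation parameter is $a=\pi/L$, where $L=Z/x_0$ and $x_0$ is a length scale. To second order in $\lambda$, and for small $a$, they found a size-dependent effective coupling $\lambda_{\rm eff}=\lambda N_0^4/h(0)$. Mathieu oscillators also occur in free polymer fields [7], and perturbation theory for a single $q$-deformed anharmonic oscillator was studied in [8]. We know of no nonperturbative treatment of the interacting deformed field.

In this paper we give such a treatment. We use the exact Mathieu levels and allow any value of the twist $0\le\alpha<1$ which labels the quantizations on a circle [9]. The choice in [6] was $\alpha=0$. There are three results.

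First, we determine when the model is stable. For $\alpha\ne\frac14,\frac34$ the energy is unbounded below for every $\lambda>0$. For $\alpha=\frac14,\frac34$ it is bounded below if $\lambda<\lambda_c$ and unbounded below if $\lambda>\lambda_c$, where
$$
\lambda_c(\Lambda)=\frac{4\,\Omega}{3a^2\sigma_\Lambda},\qquad \sigma_\Lambda=\sum_{|k|\le\Lambda}(k^2+m^2)^{-3/2}. \tag{1}
$$
Here $\Omega$ is the volume and $\Lambda$ the momentum cutoff. This holds in any space dimension $d$, including the case $d=3$ of [6].

Second, for $d=1$ we construct the theory without cutoff in the whole range $\lambda<\lambda_c(\infty)$. If normal ordering is replaced by the subtraction of vacuum expectation values, the construction works for all $\alpha$, $a$ and $\lambda>0$.

Third, for this subtracted theory we find the exact content of the effective coupling. Each energy level equals $h(0)$ times a level of the ordinary theory at coupling $\lambda_{\rm eff}$, plus an explicit term of order $a^2$, with an error $O(a^4)$. No expansion in $\lambda$ is made.

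The undeformed theory in $d=1$ was constructed by Nelson [10] and by Glimm and Jaffe [11]. Their methods use the commutativity of the fields at equal times, which fails here. We keep Nelson's idea of comparing with a lower cutoff, and replace the functional integral by localization in the particle number, a tool from the theory of Bose gases [12, 13].

Section 2 collects the properties of the Mathieu levels. Section 3 derives an identity for the normal-ordered fourth power of a deformed field. Stability is treated in Section 4, the removal of the cutoff in Section 5, and the boundary correction in Section 6. Section 7 discusses the scope of the results.

## 2 Energy levels of the oscillator on a circle

We need estimates on the levels which hold for all quantum numbers. Throughout, $K$ denotes a positive constant which may change from line to line. The oscillator of [1, 6], with twist $\alpha$, is
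$$
J=\frac{a^2}{2}\Big(-i\frac{d}{d\theta}+\alpha\Big)^2+\frac{1+\cos\theta}{a^2} \tag{2}
$$
on $2\pi$-periodic functions. Since $\alpha$ and $1-\alpha$ give the same spectrum, we take $0\le\alpha\le\frac12$. Let $\varepsilon_0\le\varepsilon_1\le\cdots$ be the eigenvalues, and put
$$
e_n=\varepsilon_n-\varepsilon_0,\qquad s_n=\sqrt{e_n},\qquad \kappa=a^2/8,\qquad \beta=2\alpha-\tfrac12 .
$$

Consider first large $n$ at fixed $a$. In increasing order, the numbers $|j+\alpha|$ with $j\in\mathbb Z$ are $\frac12[n+\frac12+\beta(-1)^n]$. The potential is bounded, so the min-max principle gives
$$
s_n=\sqrt\kappa\,\big[n+\tfrac12+\beta(-1)^n\big]+O(1/n). \tag{3}
$$

If $\beta=0$, the spacing of the kinetic levels grows linearly. Adding to $e^{ij\theta}$ suitable $O(1/|j|)$ multiples of $e^{i(j\pm1)\theta}$ then cancels the action of $\cos\theta$ up to $O(1/|j|)$. Hence an eigenvalue lies within $O(1/n)$ of $\kappa(n+\frac12)^2+a^{-2}$, and by (3) it is $\varepsilon_n$. Thus
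$$
e_n=\kappa(n+\tfrac12)^2+\text{const}+O(1/n)\qquad(\beta=0). \tag{4}
$$

Now let $a$ be small. Setting $\theta=\pi+ay$ and moving the twist into the boundary condition, we have
$$
J=-\tfrac12\partial_y^2+U(y),\qquad U=a^{-2}(1-\cos ay),\qquad |y|\le L,
$$
with $2y^2/\pi^2\le U\le y^2/2$. Neumann and Dirichlet bracketing at $\pm\ell$, where $\ell=\min(L,\sqrt{n+1})$, gives
$$
\min\Big\{\frac{\pi^2n^2}{8\ell^2},\frac{2\ell^2}{\pi^2}\Big\}\le\varepsilon_n\le\frac{\pi^2(n+1)^2}{8\ell^2}+\frac{\ell^2}{2}.
$$
The second entry of the minimum is absent when $\ell=L$. Therefore
$$
K^{-1}(n+a^2n^2)\le\varepsilon_n\le K(n+a^2n^2)\qquad(n\ge1). \tag{5}
$$

We also need the first Ince–Goldstein correction [14] with a remainder uniform in $n$, which we obtain by the usual semiclassical method [15]. Let $n\le2a^{-1/2}$. We have $U\ge(1-a/3)y^2/2$ for $|y|\le2a^{-1/2}$, and $U\ge2/(\pi^2a)$ for $|y|\ge a^{-1/2}$. Localizing to these two regions costs an energy $O(a)$, so
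$$
\varepsilon_n\ge\min\Big\{\big(1-\tfrac a3\big)\big(n+\tfrac12\big),\frac{2}{\pi^2a}\Big\}-Ka\ge n+\tfrac12-K\sqrt a .
$$

Take the normalized Hermite function $\xi_n$, add its first-order correction for the perturbation $-a^2y^4/24$, and cut it off smoothly between $|y|=L/2$ and $|y|=L$. The correction is a combination of $\xi_{n\pm2}$ and $\xi_{n\pm4}$ with coefficients $O(a^2(n+1)^2)$. Each factor $y$ or $\partial_y$ acting on these functions costs $O(\sqrt{n+1})$ in norm, and
$$
|U-y^2/2+a^2y^4/24|\le a^4y^6/720 .
$$
The cutoff terms are estimated using $1\le(2|y|/L)^4$ on their support. The resulting function solves the eigenvalue equation, with eigenvalue $n+\frac12-\frac{a^2}{32}(2n^2+2n+1)$, up to $O(a^4(n+1)^4)$ in norm.

A true eigenvalue therefore lies that close to each of these values. Together with the lower bound, this identifies it as $\varepsilon_n$ for $n\le a^{-1/2}$. For larger $n$ we use (5) and $n^2\le a^4n^{10}$. We obtain, uniformly in $n$ and $\alpha$,
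$$
e_n=n-\frac{a^2}{16}\,n(n+1)+O(a^4n^{10}). \tag{6}
$$

The ground state of (2) is simple. Indeed, in the Fourier basis $J$ is a Jacobi matrix with constant nonzero off-diagonal entries, and the Wronskian of two square-summable solutions is constant and tends to zero. Thus $e_1>0$, and (3) gives
$$
e_0=0,\qquad K^{-1}n\le e_n\le Kn^2,\qquad e_n\le e_{n+1}\le Ke_n\quad(n\ge1). \tag{7}
$$
By (5) and (6), the constant in (7) can be chosen independent of $a$ for small $a$.

## 3 Normal ordering in the deformed Heisenberg algebra

We now define the field and express its interaction as a square plus commutator terms. Let $\Omega=Z^d$, $k\in(2\pi/Z)\mathbb Z^d$, $m>0$, and
$$
\omega_k=\sqrt{k^2+m^2},\qquad g_k=(2\Omega\omega_k)^{-1/2}.
$$
A unit of length is fixed once and for all. Each mode has an occupation number $N_k$ and a lowering operator $A_k|n\rangle=s_n|n-1\rangle$. Different modes commute. We write $N=\sum_kN_k$, and $e(N_k)$ for the operator with eigenvalues $e_n$.

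The free Hamiltonian, the field and the interaction of [6] are
$$
H_0=\sum_k\omega_k\,u(N_k),\qquad u_n=\tfrac12(e_{n+1}+e_n-e_1)\ge\tfrac12e_n, \tag{8}
$$
$$
\phi=\varphi+\varphi^\dagger,\qquad \varphi(x)=\sum_{|k|\le\Lambda}g_kA_ke^{ik\cdot x},\qquad V_\Lambda=\int_\Omega:\!\phi^4\!:dx . \tag{9}
$$
Normal ordering places every $\varphi^\dagger$ to the left of every $\varphi$. The constants $N_0^2$ and $h(0)$ of [6] are $e_1$ and $h=u_1=e_2/2$.

All operators are first defined on the space $\mathcal D$ of vectors in the domain of $H_0$ with bounded particle number. By (7), $H_0$ has compact resolvent.

Introduce, at a fixed point $x$,
$$
C=[\varphi,\varphi^\dagger],\quad D=[\varphi,C],\quad B=D+D^\dagger,\quad E=[D,\varphi^\dagger],\quad F=[\varphi,D].
$$
With the differences $c_n=e_{n+1}-e_n$, $c'_n=c_{n+1}-c_n$ and $c''_n=c'_{n+1}-c'_n$, these are
$$
\begin{aligned}
C&=\sum g_k^2\,c(N_k), & E&=\sum g_k^4\big[c'(N_k)e(N_k+1)-c'(N_k-1)e(N_k)\big],\\
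D&=\sum g_k^3e^{ik\cdot x}c'(N_k)A_k,\quad & F&=\sum g_k^4e^{2ik\cdot x}c''(N_k)A_k^2 .
\end{aligned} \tag{10}
$$
The sums run over $|k|\le\Lambda$, and the last term of $E$ is absent when $N_k=0$. Put
$$
S=\;:\!\phi^2\!:\;=\phi^2-C,\qquad T_1=B\varphi+\varphi^\dagger B,\qquad T_2=C\varphi^2+2\varphi^\dagger C\varphi+\varphi^{\dagger2}C .
$$
The definitions give
$$
[\varphi^2,\varphi^\dagger]=2C\varphi+D,\qquad [\varphi^2,\varphi^{\dagger2}]=2C^2+4\varphi^\dagger C\varphi+2D^\dagger\varphi+2\varphi^\dagger D+E .
$$
Consequently, with braces denoting anticommutators,
$$
\begin{aligned}
S^2&=\;:\!\phi^4\!:+\,2C^2+E+2T_1+4T_2,\\
\{C,S\}&=2T_1+2T_2+F+F^\dagger,\\
\{B,\phi\}&=2T_1+2E+F+F^\dagger .
\end{aligned}
$$
Eliminating $T_1$ and $T_2$ yields
$$
:\!\phi^4\!:\;=(\phi^2-3C)^2-6C^2+\{B,\phi\}-3E+F+F^\dagger . \tag{11}
$$

For an ordinary field only the first two terms are present and $C$ is a number. Here $-6C^2$ is an unbounded negative operator. This suggests a second interaction, in which $C$ is replaced by its vacuum value:
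$$
W_\Lambda=\int_\Omega\big[(\phi^2-3C_0)^2-6C_0^2\big]dx,\qquad C_0=e_1G_\Lambda,\qquad G_\Lambda=\sum_{|k|\le\Lambda}g_k^2 . \tag{12}
$$
Writing $\hat C=C-C_0$ and using (11), we find
$$
W_\Lambda=V_\Lambda+\int_\Omega\big[3\{\hat C,S\}+3\hat C^2-\{B,\phi\}+3E-F-F^\dagger\big]dx . \tag{13}
$$

The two interactions coincide when $e_n=n$. In general, each additional term in (13) changes the occupation numbers of at most one pair of modes $\pm k$. Hence $V_\Lambda$ and $W_\Lambda$ have the same first-order amplitude for the process $1+2\to1'+2'$ with four distinct momenta considered in [6].

## 4 Stability of the field theory in a box

In this section $a>0$, $d$ and $\Lambda<\infty$ are arbitrary and fixed. We ask whether $H=H_0+\lambda V_\Lambda$, with $\lambda>0$, is bounded below.

Suppose first that $\beta\ne0$. Choose the parity of $n$ for which $\beta(-1)^n=|\beta|$, and restrict the sums below to that parity. Take a real nonzero $w\in C_c^\infty(1,2)$, put $f(n)=w(n/R)$ with $R$ large, and excite only the mode $k=0$:
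$$
\psi=\sum_n(-1)^{\lfloor n/2\rfloor}f(n)\,|n\rangle_0 .
$$
By normal ordering, the other modes do not contribute to $\langle\psi,V_\Lambda\psi\rangle$. It equals $\Omega g_0^4$ times
$$
\sum_n\Big[2s_{n+2}s_{n+1}s_ns_{n-1}f(n+2)f(n-2)-8s_n^2s_{n+1}s_{n+2}f(n)f(n+2)+6s_n^2s_{n-1}^2f(n)^2\Big]. \tag{14}
$$
Set $t=n+\frac12$. By (3), the three products of factors $s$ are, up to $O(R^2)$,
$$
\kappa^2(t^4+2t^3),\qquad \kappa^2\big(t^4+(3+2|\beta|)t^3\big),\qquad \kappa^2(t^4-2t^3).
$$
Taylor's formula gives
$$
f(n+2)f(n-2)=f^2+O(R^{-2}),\qquad f(n)f(n+2)=f^2+(f^2)'+O(R^{-2}).
$$
The summand in (14) is therefore
$$
-8\kappa^2(t^4f^2)'-16\kappa^2|\beta|\,t^3f^2+O(R^2).
$$
The first term has zero integral and derivative $O(R^2)$, so its sum is $O(R^3)$. Dividing by $\|\psi\|^2$, which is of order $R$, and using $\langle H_0\rangle=O(R^2)$, we obtain
$$
\langle H\rangle=-\frac{|\beta|\,\lambda\,a^4}{16\,\Omega\,m^2}\,\langle N^3\rangle+O(R^2). \tag{15}
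$$
Since $N\ge R$ in this state, the energy tends to $-\infty$. The instability is caused by the alternation of the level spacings in (3).

Now let $\beta=0$. By (4), $c_n=2\kappa(n+1)+O(1/n)$, $c'_n=2\kappa+O(1/n)$ and $c''_n=O(1/n)$. The single-mode matrix elements in $B$, $E$ and $F$ are then $O(n+1)$. Since $N_k^2\le KH_0$, we get for every $\delta>0$
$$
\int_\Omega B^2dx\le K(H_0+1),
$$
$$
\int_\Omega(-3E+F+F^\dagger)\,dx\ge-K\sum g_k^4(N_k+1)\ge-\delta H_0-K_\delta .
$$
The first bound uses Parseval's formula, which leaves a single sum with weights $g_k^6$.

Put $Y=\phi^2-3C$. From $\{B,\phi\}\ge-\delta B^2-\delta^{-1}(Y+3C)$ we obtain, by completing the squares in $Y$ and $C$,
$$
Y^2-6C^2+\{B,\phi\}\ge-(6+\delta)C^2-\delta B^2-K_\delta .
$$
It remains to bound $C^2$. We have $0\le c_n\le2\sqrt{\kappa u_n}+K$. Both $C$ and $H_0$ are diagonal in the occupation numbers, so the Cauchy–Schwarz inequality gives
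$$
0\le C\le2\Big(\kappa\sum\frac{g_k^4}{\omega_k}\Big)^{1/2}H_0^{1/2}+KG_\Lambda=\frac{\sqrt{\kappa\sigma_\Lambda}}{\Omega}\,H_0^{1/2}+KG_\Lambda .
$$
Note that $6\kappa\sigma_\Lambda/\Omega=1/\lambda_c(\Lambda)$. Inserting these estimates in (11), we find for every $\epsilon>0$
$$
V_\Lambda\ge-\big(\lambda_c(\Lambda)^{-1}+\epsilon\big)H_0-K_\epsilon(1+G_\Lambda)^2 . \tag{16}
$$
Thus $H$ is bounded below for $\lambda<\lambda_c$. The cutoff enters $K_\epsilon$ only through upper bounds on $\sum g_k^4$ and $\sum g_k^6$. For $d=1$ this constant is therefore independent of $\Lambda$.

To show that the threshold is exact, we construct states which nearly saturate the Cauchy–Schwarz inequality and make $Y(x)$ small at every $x$. Fix $0<\delta<1$. For each $|k|\le\Lambda$ choose a nonzero smooth function $w_k=w_{-k}$ supported in $|y\,\omega_k^2-1|<\delta$. Put
$$
\bar C=\kappa\sigma_\Lambda R/\Omega,\qquad v=\sqrt{3\bar C},\qquad \tau=\frac{v}{2\sqrt\kappa\,g_0}=O(\sqrt R).
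$$
For a pair $\pm k\ne0$, and for the zero mode, define
$$
\Phi_j[w]=R^{-1/2}\sum_n(-1)^nw(n/R)\,|n\rangle_k|n+j\rangle_{-k},
$$
$$
\Xi[w]=R^{-1/2}\sum_ni^n\,n^{-i\tau}w(n/R)\,|n\rangle_0 .
$$
Let $\psi$ be the product of $\Xi[w_0]$ and one factor $\Phi_0[w_k]$ for each pair. Its norm has a positive limit as $R\to\infty$, and we normalize it.

By (3), replacing $s_n$ by $\sqrt\kappa(n+\frac12)$ changes $\phi\psi$ and $\phi^2\psi$ by $O(1)$ in norm. After this replacement, the operators $Q_k=A_k+A_{-k}^\dagger$ act as
$$
Q_{\pm k}\Phi_j[w]=\Phi_{j\pm1}[w_\pm],\qquad (Q_0-2\sqrt\kappa\,\tau)\,\Xi[w]=\Xi[\tilde w],
$$
where
$$
w_\pm(y)=\sqrt\kappa\Big[(Ry+j+1\pm\tfrac12)\,w(y)-(Ry+1\pm\tfrac12)\,w(y\pm R^{-1})\Big],
$$
$$
\tilde w(y)=\sqrt\kappa\sum_\pm(\pm i)(Ry+1\pm\tfrac12)\Big(1\pm\frac1{Ry}\Big)^{-i\tau}w(y\pm R^{-1})-2\sqrt\kappa\,\tau\,w(y).
$$
On the supports, $(1\pm1/Ry)^{-i\tau}=1\mp i\tau/Ry+O(1/R)$, and the same holds after differentiation in $y$. The terms of order $R$ and $\tau$ therefore cancel. If $w$ and its derivatives are bounded uniformly in $R$, so are $w_\pm$, $\tilde w$ and their derivatives, and the computation can be repeated.

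Since
$$
\phi-v=g_0(Q_0-2\sqrt\kappa\,\tau)+\sum_{k\ne0}g_kQ_ke^{ik\cdot x},
$$
both $(\phi-v)\psi$ and $(\phi-v)^2\psi$ are $O(1)$, uniformly in $x$. Hence $\phi\psi$ and $(\phi^2-3\bar C)\psi$ are $O(\sqrt R)$. The support conditions give $\|(C-\bar C)\psi\|\le\delta\bar C+O(1)$, so
$$
\|Y\psi\|\le3\delta\bar C+O(\sqrt R).
$$
Finally, $B\psi$, $E\psi$ and $F\psi$ are $O(R)$, and $\langle H_0\rangle\le\kappa\sigma_\Lambda R^2(1+\delta)^2+O(R)$. Equation (11) now yields
$$
\langle H\rangle\le\kappa\sigma_\Lambda R^2\Big[(1+\delta)^2-\frac{\lambda}{\lambda_c}\Big((1-\delta)^2-\frac32\delta^2\Big)\Big]+O(R^{3/2}). \tag{17}
$$
For $\lambda>\lambda_c$ and small $\delta$, this tends to $-\infty$. We have proved the following.

**Result I.** *Let $a,m,\lambda>0$, let $\Lambda<\infty$, and let $d$ be arbitrary. If $\alpha\ne\frac14,\frac34$, then $H_0+\lambda V_\Lambda$ is unbounded below. If $\alpha=\frac14$ or $\frac34$, it is bounded below for $\lambda<\lambda_c(\Lambda)$ and unbounded below for $\lambda>\lambda_c(\Lambda)$, with $\lambda_c$ given by (1).*

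A counterterm proportional to $\int:\!\phi^2\!:dx$ cures neither instability, because its expectation is $O(R^2)$ in (15) and $O(R)$ in (17). For $d=3$ we have $\sigma_\Lambda/\Omega=(2\pi^2)^{-1}\ln(\Lambda/m)+O(1)$, and so
$$
\lambda_c\sim\frac{8}{3\ln(\Lambda/m)}\Big(\frac{Z}{x_0}\Big)^2\qquad(\Lambda\to\infty). \tag{18}
$$
Even at quarter twist, stability in $3+1$ dimensions forces the bare coupling to vanish as the cutoff is removed. For $d\le2$ the limit $\lambda_c(\infty)$ is positive.

## 5 A field theory in a box without cutoff

We now take $d=1$ and let $\Lambda\to\infty$. Two cases are treated together:

- $X_\Lambda=V_\Lambda$, with $\beta=0$ and $\zeta=1/\lambda_c(\infty)$;
- $X_\Lambda=W_\Lambda$, with any sequence obeying (7) and $\zeta=0$.

Since $G_\Lambda\le K\ln(2+\Lambda)$, Eqs. (16) and (12) give in both cases
$$
X_\Lambda\ge-(\zeta+\epsilon)H_0-K_\epsilon\ln^2(2+\Lambda). \tag{19}
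$$

We first compare different cutoffs. Put $M=1+\sum_ke(N_k)$. By (7),
$$
N+1\le KM,\qquad M\le K(N+1)^2,\qquad M\le K(H_0+1).
$$
Changing one occupation number by one multiplies $M$ by a factor between $K^{-1}$ and $K$. Say that an operator $X$ has order $r$ if $M^tXM^{-t-r}$ is bounded for every real $t$. Orders add under products, and $A_k$, $A_k^\dagger$ have order $\frac12$ uniformly in $k$. Evaluating the diagonal operator $\sum_kA_k^\dagger M^{2t}A_k$ also gives
$$
\sum_k\|M^tA_k\psi\|^2\le K_t\|M^{t+1/2}\psi\|^2 . \tag{20}
$$

Let $X$ be a normal-ordered monomial with $r$ creators, $s$ annihilators and momentum kernel $\rho$. Insert $M^{-t}M^t$ between the two groups, apply the Cauchy–Schwarz inequality to the momentum sums, and iterate (20). The result is
$$
|\langle\psi',X\psi\rangle|\le K_t\|\rho\|_{\ell^2}\,\|M^{r/2-t}\psi'\|\,\|M^{s/2+t}\psi\| .
$$
Thus $X$ has order $(r+s)/2$, with norms bounded by multiples of $\|\rho\|_{\ell^2}$.

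The kernels in $V_\Lambda$ are constant multiples of $\prod_{i=1}^4\omega_{k_i}^{-1/2}$, restricted by momentum conservation. By Young's inequality their squared norms are at most $K\|\omega^{-1}\|_{\ell^{4/3}}^4<\infty$. The part with some $|k_i|>\Lambda$ contributes at most
$$
K\Big(\sum_{|k|>\Lambda}\omega_k^{-4/3}\Big)^{3/4}\le K\Lambda^{-1/4}.
$$

The additional terms in (13) converge faster. The operator $\int S\,dx$ has kernels proportional to $\omega_k^{-1}$, so it has order 1 and tail $O(\Lambda^{-1/2})$. Since $|c_n-e_1|\le Ke_n$, the operator $\hat C$ has order 1 and tail $O(\Lambda^{-1})$. The integrals of $\{B,\phi\}$, $E$ and $F$ are single sums, with weights $g_k^4$, of quartic polynomials in $A_{\pm k}$ and $A_{\pm k}^\dagger$. They have order 2 and tail $O(\Lambda^{-1})$.

A limit $X_\infty$ therefore exists, and for $1\le\Lambda\le\Lambda'\le\infty$,
$$
\|M^tX_\Lambda M^{-t-2}\|\le K_t,\qquad \|M^t(X_{\Lambda'}-X_\Lambda)M^{-t-2}\|\le K_t\Lambda^{-1/8}. \tag{21}
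$$

Next we localize in the particle number. Let $\chi(s)=\cos(\pi s/2)$ for $|s|\le1$ and $\chi(s)=0$ otherwise. For $0<\eta\le1$ put
$$
\chi_i(n)=\chi\big(\eta\ln(n+1)-i\big),\qquad i=0,1,2,\dots
$$
Then $\sum_i\chi_i^2=1$, and for $|n-n'|\le4$,
$$
\Delta_{nn'}\equiv\sum_i\big(\chi_i(n)-\chi_i(n')\big)^2\le\frac{K\eta^2}{(n+1)(n'+1)} .
$$
Write $\psi_n$ for the component of $\psi$ with $N=n$, and $\chi_i$ for $\chi_i(N)$. The interaction changes $N$ by at most 4. Using (21) with $t=-1$, we get
$$
\begin{aligned}
\Big|\langle\psi,X_\Lambda\psi\rangle-\sum_i\langle\chi_i\psi,X_\Lambda\chi_i\psi\rangle\Big|
&=\frac12\Big|\sum_{n,n'}\Delta_{nn'}\langle\psi_n,X_\Lambda\psi_{n'}\rangle\Big|\\
&\le K\eta^2\sum_n\frac{\|M\psi_n\|^2}{(n+1)^2}\le K\eta^2\langle\psi,M\psi\rangle .
\end{aligned} \tag{22}
$$
The last step uses the fact that the levels grow at most quadratically.

On the range of $\chi_i$ we have $n_ie^{-2/\eta}\le N+1\le n_i$, where $n_i=e^{(i+1)/\eta}$. There we replace $\Lambda$ by $\mu_i=\min(\Lambda,n_i^{32})$. If this changes the cutoff, (21) bounds the error by $Kn_i^4\mu_i^{-1/8}=K$.

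Now apply (19) at cutoff $\mu_i$, and sum over $i$ using (22). Since $H_0$ commutes with $N$,
$$
X_\Lambda\ge-(\zeta+\epsilon)H_0-K_\epsilon\big(\eta^{-1}+\ln(N+1)\big)^2-K\eta^2M .
$$
The logarithmic term is bounded by an arbitrarily small multiple of $H_0$ plus a constant. If $\lambda\zeta<1$, we may choose $\epsilon$ and $\eta$ small and obtain $z,\delta>0$, independent of $\Lambda\le\infty$, such that
$$
H_0+\lambda X_\Lambda+z\ge1+\delta H_0 . \tag{23}
$$
Let $H_\Lambda$ be the Friedrichs extension of $H_0+\lambda X_\Lambda$. By (23) it has compact resolvent.

To prove convergence we use a comparison which will serve again in Section 6. Let $q$ and $q'$ be the quadratic forms of $H+z$ and $H'+z$, for two Hamiltonians of this kind with common constants in (7), (21) and (23). Suppose that
$$
(1+\eta)^{-1}q\le q'\le(1+\eta)q\qquad\text{on states with }N+1\le e^{2/\eta}. \tag{24}
$$
The estimate (22) also holds for the two-element partition $\vartheta=(\chi_0^2+\chi_1^2)^{1/2}$ and $(1-\vartheta^2)^{1/2}$. For $\psi\in\mathcal D$ with $q(\psi)\le1$, Eqs. (22)–(24) then give
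$$
q'(\vartheta\psi)\le1+K\eta,\qquad \|(1-\vartheta)\psi\|^2\le e^{-1/\eta}\langle\psi,(N+1)\psi\rangle\le K\eta^2 .
$$
For a Friedrichs extension, $\|(H+z)^{-1/2}f\|$ is the supremum of $|\langle f,\psi\rangle|$ over these $\psi$. Hence
$$
\|(H+z)^{-1/2}f\|\le\|(H'+z)^{-1/2}f\|+K\eta\|f\| .
$$
Interchanging $H$ and $H'$ and squaring, we conclude that
$$
\|(H+z)^{-1}-(H'+z)^{-1}\|\le K\eta . \tag{25}
$$
For each $\eta$, Eq. (21) shows that $H_\Lambda$ and $H_\infty$ satisfy (24) once $\Lambda$ is large. In summary:

**Result II.** *Let $d=1$. As $\Lambda\to\infty$, the Hamiltonians $H_\Lambda$ converge in norm resolvent sense to a self-adjoint operator which is bounded below and has discrete spectrum, in each of these cases:*

1. *the interaction is $V_\Lambda$, $\alpha=\frac14$ or $\frac34$, and $0\le\lambda<\lambda_c(\infty)$;*
2. *the interaction is $W_\Lambda$, $\lambda\ge0$, and the levels obey (7), as the Mathieu levels do for all $a$ and $\alpha$.*

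The range in the first case is optimal, apart from its endpoint. If $\lambda>\lambda_c(\infty)$, then $\lambda>\lambda_c(\Lambda)$ for some finite $\Lambda$, and $V_\infty$ and $V_\Lambda$ have the same expectation in the states used in (17).

The perturbation series now describes a well-defined unitary evolution. For a unit vector with $N\le n$, iterate Duhamel's formula $r$ times and use (21). The remainder after the first $r$ terms of the Dyson series has norm at most
$$
\frac{(K\lambda|t|)^r}{r!}\prod_{j=0}^{r-1}(n+4j+1)^4 .
$$
At each finite time $t$ the series is therefore asymptotic to all orders.

## 6 Contribution from the boundary at finite coupling

We turn to the dependence of the spectrum on $a=\pi x_0/Z$. Let $H$ be the Hamiltonian with interaction $W_\Lambda$, for any twist. We allow either $d=1$ with $\Lambda\le\infty$, or any $d$ with a fixed finite cutoff. In the latter case the first bound in (21), and Eqs. (22)–(25), hold with constants depending on the cutoff; (23) is then immediate from (12). We let $a\to0$ with $Z$ and $m$ fixed.

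Put $\tilde A_k=A_k/\sqrt{e_1}$, and let $\tilde W=W_\Lambda/e_1^2$ be the interaction built from these operators. Then
$$
\frac Hh=\sum_k\omega_k\frac{u(N_k)}{h}+\lambda_{\rm eff}\tilde W,\qquad
\lambda_{\rm eff}=\frac{\lambda e_1^2}{h}=\frac{2\lambda(\varepsilon_1-\varepsilon_0)^2}{\varepsilon_2-\varepsilon_0}. \tag{26}
$$
This is the effective coupling identified in [6]. By (6),
$$
h=1-\frac{3a^2}{16}+O(a^4),\qquad \lambda_{\rm eff}=\lambda\Big(1-\frac{a^2}{16}+O(a^4)\Big). \tag{27}
$$
These coefficients correct those of [6]. The level expansion used there has half the $a^2$ term of (6), and an $a^3$ term which does not occur.

Fix any $\lambda_{\rm eff}\ge0$. Let $b_k$ be ordinary annihilation operators and $\phi_0$ the ordinary field. Denote by $H^0=H_0^0+\lambda_{\rm eff}W^0$ the ordinary $\phi^4$ Hamiltonian, which is the case $e_n=n$ of Section 5. From (6),
$$
\frac{u_n}{h}=n-\frac{a^2}{16}n(n-1)+\cdots,\qquad
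\tilde A_k=\Big(1-\frac{a^2}{32}N_k+\cdots\Big)b_k,\qquad
\frac{c_n}{e_1}-1=-\frac{a^2}{8}n+\cdots . \tag{28}
$$
Each remainder is bounded by $a^4$ times a fixed polynomial in the occupation number. The first and last remainders vanish at $n=0$.

The rescaled field is $\phi_0+a^2\phi_1+\cdots$, with
$$
\phi_1(x)=-\frac1{32}\sum_{|k|\le\Lambda}g_k\big(b_k^\dagger b_k^2\,e^{ik\cdot x}+\text{h.c.}\big).
$$
Its vacuum variance is exactly $G_\Lambda$. By (12), the coefficient of $a^2$ in $H/h$ is therefore
$$
\Gamma=-\frac1{16}\sum_k\omega_kN_k(N_k-1)+\lambda_{\rm eff}\int_\Omega\big\{\phi_0^2-3G_\Lambda,\{\phi_0,\phi_1\}\big\}\,dx . \tag{29}
$$

To control this expansion, insert (28) in the representation (13). If $|f(n)|\le K(n+1)^p$, then
$$
\sum_k\|(N+1)^tf(N_k)b_k\psi\|^2\le K_t\|(N+1)^{t+p+1/2}\psi\|^2 .
$$
With this inequality in place of (20), the proof of (21) applies to every coefficient and remainder. The terms coming from $\hat C$ converge because their single-mode functions vanish at $n=0$. In particular, (29) has a limit as $\Lambda\to\infty$ when $d=1$. We obtain, for some fixed $p$,
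$$
\|H^0\psi\|+\|\Gamma\psi\|+a^{-4}\big\|(H/h-H^0-a^2\Gamma)\psi\big\|\le K\|(H_0^0+1)(N+1)^p\psi\| . \tag{30}
$$

On states with bounded $N$, the ratios $u_n/(hn)$ tend to 1 and $\tilde W\to W^0$ in norm. The constants in (7) are uniform for small $a$. Thus (24) holds for each $\eta$ once $a$ is small, and (25) shows that $H/h\to H^0$ in norm resolvent sense.

We must also check that the right side of (30) is finite for an eigenvector $\Psi$ of $H^0$, with eigenvalue $\mathcal E$. Estimates of this kind are due to Rosen [16]; here a short argument suffices. Projecting the eigenvalue equation onto $N=n$ shows that $\Psi_n\in\mathcal D$. For a real, finitely supported function $w$, the same equation gives
$$
\langle w(N)\Psi,(H^0-\mathcal E)\,w(N)\Psi\rangle=-\frac{\lambda_{\rm eff}}{2}\sum_{n,n'}\big(w(n)-w(n')\big)^2\langle\Psi_n,W^0\Psi_{n'}\rangle .
$$
Take $w(n)=(n+1)^r\chi(n/R)$. Then $|w(n)-w(n')|\le K_r(n+1)^{r-1}$ for $|n-n'|\le4$, uniformly in $R\ge1$. In the undeformed theory $M=N+1$, so (21) bounds the right side by $K_r\|(N+1)^r\Psi\|^2$. Using (23) on the left and letting $R\to\infty$, we find
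$$
\|(N+1)^{r+1/2}\Psi\|\le K_r\|(N+1)^r\Psi\| .
$$
By induction from $r=0$, all moments of $N$ are finite. The eigenvalue equation and (21) then give $\|H_0^0(N+1)^r\Psi\|<\infty$ for all $r$. Truncating $\Psi$ in $N$ and passing to the limit shows that $\Psi$ lies in the domain of $H$ and satisfies (30).

Let $P$ be the eigenprojection of $H^0$ at $\mathcal E$, and let $\nu$ be its rank. By norm resolvent convergence, exactly $\nu$ eigenvalues of $H/h$ approach $\mathcal E$, and the others stay at a fixed distance. Let $P_a$ be the spectral projection for these $\nu$ eigenvalues.

By (30), $(H/h-\mathcal E)P=O(a^2)$. Hence $(1-P_a)P=O(a^2)$ and $PP_aP=P+O(a^4)$, and
$$
PP_a(H/h-\mathcal E)P_aP=P(H/h-\mathcal E)P+O(a^4)=a^2P\Gamma P+O(a^4).
$$
The map $P_aP$ between the two $\nu$-dimensional spaces is unitary up to $O(a^4)$. Comparing eigenvalues, we arrive at the last result.

**Result III.** *Let the interaction be $W_\Lambda$, with any twist, and with either $d=1$ and $\Lambda\le\infty$, or arbitrary $d$ and $\Lambda<\infty$. Fix $\lambda_{\rm eff}\ge0$. Let $\mathcal E$ be an eigenvalue of multiplicity $\nu$ of the ordinary $\phi^4$ Hamiltonian at that coupling. The eigenvalues of $H$ which tend to $\mathcal E$ as $a\to0$ are*
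$$
\mathcal E_j(a)=h(0)\,\big(\mathcal E+a^2\gamma_j\big)+O(a^4),\qquad j=1,\dots,\nu, \tag{31}
$$
*where the $\gamma_j$ are the eigenvalues of $P\Gamma P$ on the eigenspace, and $\Gamma$ is given by (29).*

For a simple level, $\gamma$ is the expectation of $\Gamma$ in the exact eigenstate of the ordinary theory. The correction does not depend on the twist.

The term $\Gamma$ comes from multiple occupation of a mode, and cannot in general be absorbed in the coupling and the energy scale. Already at $\lambda=0$ it vanishes on one-particle states and equals $-m/8$ on the state of two particles at rest.

## 7 Final comments

We have studied the field theory of [6] without expanding in the coupling constant. With the exact Mathieu levels and the untwisted oscillator, the normal-ordered theory has no ground state. The states responsible have very large occupation numbers, so the instability is not seen by low-order scattering calculations. A quarter twist restores stability below the size-dependent coupling (1), and vacuum subtraction restores it at every coupling.

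In one space dimension both stable theories exist without cutoff. For the subtracted theory, Eq. (31) shows how the effective coupling enters at arbitrary interaction strength, and supplies the remaining term of order $a^2$.

Some questions remain open. We have not decided the borderline case $\lambda=\lambda_c$, and the cutoff has been removed only for $d=1$. We used the Friedrichs extension and did not prove that it is the only self-adjoint extension. Finally, the remainder in (31) is controlled at fixed $Z$ and $m$. An application to a box of cosmological size would require estimates uniform in the volume.
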